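# Moment Restrictions and Panel Length in Dynamic Logit Models with Individual-Specific Transition Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed effects estimators of dynamic logit models usually assume that state dependence is the same for everyone. This paper drops that assumption. We study a $K$-state logit model with strictly exogenous regressors and a separate fixed effect for every origin and destination. For regressors in general position, moment restrictions free of the fixed effects exist if and only if the number of observed transitions satisfies $T\ge\min\{\lceil 3K/2\rceil+1,\;K+4\}$. At this threshold we give closed-form moment functions. With continuous regressors they identify all slopes and yield a $\sqrt N$-asymptotically normal estimator. Below the threshold, no regular $\sqrt N$-consistent estimator exists. The binary model has exactly $2^T-T^2+T-2$ moment restrictions, and with $p$ lags its threshold is $2p+2$. This leads to a $\sqrt N$-consistent estimator of the duration dependence model of Chamberlain (1985) with continuous regressors.

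## 1 Introduction

People who were unemployed last year, or who bought a given brand last week, tend to be found in the same position today. Since Heckman (1981), panel data have been used to ask how much of this persistence is caused by the past state and how much reflects permanent differences between people. The usual tool is a dynamic logit model with individual intercepts and a common coefficient on the lagged outcome. That model lets tastes differ across people but gives everyone the same switching costs. With two labor market states, it forces a worker's log odds of finding a job and of keeping one to differ by a constant common to all workers. Browning and Carro (2014) argue against such restrictions and document wide heterogeneity in individual transition probabilities.

Chamberlain (1985) studied a binary model in which each individual has her own first-order transition matrix. Without regressors, he showed that a common coefficient on the second lag, which measures duration dependence, can be estimated by conditional likelihood. D'Addio and Honoré (2010) added time-varying regressors by the method of Honoré and Kyriazidou (2000), which compares periods with nearly equal regressors. With continuous regressors, such matching estimators converge more slowly than $\sqrt N$.

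When state dependence is common, matching is now known to be unnecessary. Kitazawa (2022) and Honoré and Weidner (2025) found moment restrictions, in the sense of Bonhomme (2012), that hold for arbitrary regressors. Dobronyi, Gu and Kim (2021) counted them in the one-lag model. Dano (2023) treated any lag order and multinomial outcomes, and explicitly excluded heterogeneous lag coefficients. Dano, Honoré and Weidner (2025) allow vector fixed effects with nonrandom loadings. Dano, Honoré and Weidner (2026) give a general construction for the multinomial model, in which three transitions suffice for any number of states. In these constructions the lagged outcome acts through an index known up to common parameters. To our knowledge, it has remained open whether $\sqrt N$ estimation with continuous regressors survives individual-specific state dependence, and how long a panel it would need.

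In this paper we answer both questions. With $K$ states there are $K(K-1)$ fixed effects per individual, and the necessary and sufficient number of transitions is

$$T^*(K)=\min\{\lceil 3K/2\rceil+1,\;K+4\}.$$

This equals $4$, $6$ and $7$ for two, three and four states, and $K+4$ from five states on. Sufficiency rests on two families of determinants. Necessity rests on the poles of the likelihood, viewed as a rational function of the exponentiated fixed effects. For binary outcomes we also count all moment restrictions and allow further lags.

Section 2 describes the model and Section 3 outlines the approach. Section 4 treats first-order models and Section 5 adds duration dependence. Section 6 concludes. All proofs are in the Appendix.

## 2 Model, assumptions and objective

We observe $N$ independent and identically distributed individuals and omit the individual index. The outcomes $Y_0,\dots,Y_T$ take values in $\mathcal Y=\{0,\dots,K-1\}$, with $K\ge2$. The regressors are $X=(X_0,\dots,X_{T-1})$, where $X_t\in\mathbb R^d$ governs the transition from date $t$ to date $t+1$. The transition probabilities are

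$$\pi_t^{j|k}=P(Y_{t+1}=j\mid Y_t=k,Y_0,\dots,Y_{t-1},X,A)=\frac{\exp(A_{kj}+X_t'\beta_{kj})}{\sum_{l\in\mathcal Y}\exp(A_{kl}+X_t'\beta_{kl})},\tag{1}$$

with the normalizations $A_{kk}=0$ and $\beta_{kk}=0$. The distribution of $A=(A_{kj})_{j\ne k}$ given $(Y_0,X)$ is unrestricted. The common parameter is $\theta=(\beta_{kj})_{j\ne k}$, with true value $\theta_0$.

**Assumption 1.** $\Theta$ is a compact subset of a known linear space $\mathbb L$ of parameter values, and $\theta_0$ is interior to $\Theta$ in $\mathbb L$. For every $\theta\in\Theta$ and every $k$, the vectors $\beta_{k0},\dots,\beta_{k,K-1}$ are distinct.

The space $\mathbb L$ allows linear restrictions. For example, alternative-specific prices with one common nonzero coefficient are covered.

Write $u_{kj}=\exp(A_{kj})$, $u_k=(u_{kj})_j$, $w_{tkj}=\exp(x_t'\beta_{kj})$ and

$$\ell_{tk}=\ell_{tk}(u_k)=\sum_j w_{tkj}u_{kj}.$$

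Given $(y_0,x)$, the history $y=(y_1,\dots,y_T)$ has probability

$$P_y(u)=\prod_{t=0}^{T-1}\frac{w_{t\,y_t\,y_{t+1}}\,u_{y_t\,y_{t+1}}}{\ell_{t\,y_t}}.$$

A function $\psi:\mathcal Y^T\to\mathbb R$, which may depend on $(y_0,x,\theta)$, is a *valid moment function* if

$$\sum_y\psi(y)P_y(u)=0\quad\text{for all values of the fixed effects.}\tag{2}$$

Our objective is to determine when (2) has nonzero solutions and what they imply for estimation.

We say that the regressors are in *general position* if, for each $k$, every square submatrix of the $T\times K$ matrix $(w_{tkj})_{t,j}$ is nonsingular. Equivalently, any $K$ of the linear forms

$$\ell_{0k},\dots,\ell_{T-1,k},\;u_{k0},\dots,u_{k,K-1}$$

on $\mathbb R^K$ are linearly independent. Under Assumption 1 each minor is a signed sum of distinct exponential functions of $x$, hence a nonzero analytic function. So for each $\theta\in\Theta$, general position holds for Lebesgue-almost every $x$.

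## 3 Outline of the approach

A visit to state $k$ at date $t$ puts the factor $\ell_{tk}$ in the denominator of $P_y$. Different states involve different fixed effects, so a factor created in one state cannot be cancelled in another. We deal with this in two steps.

**Step 1)** takes a reference history and changes its state at one date $s$ from $h$ to $k$. This replaces $\ell_{sh}$ by $\ell_{sk}$ in the denominator. If the individual is in state $k$ again at date $T-1$, reweighting the last transition cancels $\ell_{sk}$. What remains is a monomial times the linear form $\ell_{sh}$.

**Step 2)** selects dates $s$ that produce the same monomial. Any $K+1$ linear forms in $K$ variables are dependent, and this dependence gives a moment restriction.

The lower bound shows that no other construction works in a shorter panel, even one that uses all $K$ states.

## 4 First-order models

### 4.1 Impossibility results and the minimal panel length

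**Theorem 1.** *Consider model (1) with regressors in general position and any initial state $y_0$. A nonzero valid moment function exists if and only if $T\ge T^*(K)$.*

Thus the required panel length grows linearly in $K$, although the number of fixed effects grows quadratically.

### 4.2 Construction of valid moment functions

**Step 1).** Fix states $h\ne k$ and a reference history $\bar y=(\bar y_0,\dots,\bar y_{T-1})\in\{h,k\}^T$ with $\bar y_{T-1}=k$. For $1\le s\le T-2$ with $\bar y_s=h$, let $\bar y^s$ be $\bar y$ with entry $s$ changed to $k$. With $a=\bar y_{s-1}$ and $b=\bar y_{s+1}$, define

$$\omega_s=\frac{w_{s-1,a,k}\,w_{s,k,b}}{w_{s-1,a,h}\,w_{s,h,b}},\qquad \rho_s=\frac{u_{ak}u_{kb}}{u_{ah}u_{hb}},$$

and the statistics

$$Z_s=\frac{\mathbb 1\{(Y_0,\dots,Y_{T-1})=\bar y^s\}}{\omega_s}\cdot\frac{w_{s,k,Y_T}}{w_{T-1,k,Y_T}},\qquad Z_*=\mathbb 1\{(Y_0,\dots,Y_T)=(\bar y,k)\}.$$

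**Lemma 1.** *Let $G=E[Z_*\mid Y_0=\bar y_0,X,A]$. At $\theta=\theta_0$,*

$$E[Z_s\mid Y_0=\bar y_0,X,A]=G\rho_s\ell_{sh}.$$

**Step 2).** Two designs make $\rho_s$ constant on a large enough set $S$ of dates. Let $w_{sh}$ be the row vector $(w_{shj})_j$, and let $\iota_h$ be the $h$-th unit row vector.

*Design I.* Take $T=K+4$, $\bar y=(h,\dots,h,k)$ and $S=\{1,\dots,K+1\}$. Each change creates an isolated visit to $k$, and $\rho_s=u_{hk}u_{kh}$. Let $\psi^{hk}_\theta$ be the determinant with the $K+1$ rows $(Z_s,w_{sh})$, $s\in S$.

*Design II.* Take $T=\lceil3K/2\rceil+1$. For even $K$, let $\bar y$ be $k$ followed by $K/2$ copies of $(h,h,k)$. For odd $K$, let it be $(K+1)/2$ copies of $(h,h,k)$. The set $S=\{s\ge1:\bar y_s=h\}$ has $K$ elements. Each change lengthens an existing visit to $k$, and $\rho_s=1$. Let $\psi^{hk}_\theta$ be the determinant with the rows $(Z_s,w_{sh})$, $s\in S$, and the row $(Z_*,\iota_h)$.

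**Proposition 1.** *In either design, $\psi_\theta^{hk}$ is a valid moment function for every $x$. It is nonzero for the initial state $\bar y_0$ when the regressors are in general position.*

From now on we use Design II for $K\le4$ and Design I for $K\ge5$. Each then needs exactly $T^*(K)$ transitions.

**Example 1 (Two states).** Let $Y_0=0$, $e_t=w_{t01}$ and $f_t=w_{t10}$. Writing $\mathbb 1_{y_1y_2y_3y_4}$ for the indicator of a history, Design II gives, up to scale,

$$\frac{e_0}{e_1}\mathbb 1_{0100}+\frac{e_0}{e_3}\mathbb 1_{0101}+\Big(\frac{f_1}{f_2}-1\Big)\mathbb 1_{1100}-\mathbb 1_{1000}-\frac{e_2}{e_3}\mathbb 1_{1001}.$$

### 4.3 The number of moment restrictions with two states

When $K=2$, a whole spell can be used to estimate the exit probability at a later date. Consider a spell in progress at date $t_0$. Suppose that, if it is still in progress at $t$, it ends there with probability $uv_t/(1+uv_t)$. Here $u$ is an exponentiated fixed effect, and the multiplier $v_t$ is determined by $\theta$, $X$ and the outcomes up to $t_0$. Let $D$ be the last date of the spell. For a target date $\tau\in\{t_0,\dots,T-1\}$, define the *spell statistic*

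$$\phi_\tau=\mathbb 1\{D\le\tau\}\prod_{t=t_0}^{D-1}\Big(1-\frac{v_t}{v_\tau}\Big).$$

**Lemma 2.** *Given $X$, $A$ and the outcomes up to $t_0$, the mean of $\phi_\tau$ at $\theta_0$ is $uv_\tau/(1+uv_\tau)$.*

**Theorem 2.** *Let $K=2$ and $y_0=0$, with regressors in general position. The span of the functions $P_y$ has the basis*

$$1,\qquad \pi_s^{1|0},\qquad \pi_s^{1|0}\pi_t^{0|1}\qquad(0\le s\le T-1,\;\;1\le t\le T-1,\;\;t\ne s).$$

*Hence the valid moment functions form a space of dimension $2^T-T^2+T-2$. The case $y_0=1$ is symmetric.*

The count is $0$ for $T\le3$, $2$ for $T=4$ and $10$ for $T=5$. With common state dependence it is $2^T-2T$.

### 4.4 Identification and $\sqrt N$ estimation

A valid moment function need not be informative. We now show that ours identify $\theta_0$, whatever the distribution of the fixed effects.

**Assumption 2.** Every initial state has positive probability. Given $Y_0$, the vector $X$ has a Lebesgue density that is positive on $B^T$, where $B\subset\mathbb R^d$ is a known closed cube with nonempty interior.

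Let $T\ge T^*=T^*(K)$. Divide $B^{T^*}$ into equal cubes, $M$ along each side. Let $g_\theta$ stack the products

$$\psi_\theta^{hk}\,\mathbb 1\{(X_0,\dots,X_{T^*-1})\in C\}$$

over all pairs $h\ne k$ and all cubes $C$. Let $\hat\theta$ minimize $\|\bar g(\theta)\|^2$ over $\Theta$, where $\bar g$ is the sample mean.

**Theorem 3.** *Let Assumptions 1 and 2 hold and $T\ge T^*(K)$. There is an $M_0$, depending only on $K$, $B$ and $\Theta$, with the following property. For every $M\ge M_0$ and every distribution of $A$ given $(Y_0,X)$, the only root of $E[g_\theta]$ in $\Theta$ is $\theta_0$, and the Jacobian $J$ of $E[g_\theta]$ at $\theta_0$ has full column rank. Moreover,*

$$\sqrt N(\hat\theta-\theta_0)\xrightarrow{d}\mathcal N\big(0,\;(J'J)^{-1}J'\,E[g_{\theta_0}g_{\theta_0}']\,J(J'J)^{-1}\big).$$

Derivatives are taken in coordinates on $\mathbb L$. The theorem needs neither unbounded regressors nor any smoothness in the dependence of $A$ on $X$. The next result is its converse.

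**Theorem 4.** *Let Assumptions 1 and 2 hold and $T<T^*(K)$. Suppose that $E\|X\|^2<\infty$ and that $A$ has a Lebesgue density given $(Y_0,X)$. Fix any nonzero $\eta\in\mathbb L$. There are numbers $c_N\to\infty$ and data generating processes satisfying (1), with parameters*

$$\theta_N=\theta_0+c_N\eta/\sqrt N\to\theta_0$$

*and the same law of $(Y_0,X)$, such that the total variation distance between their sample distribution and the true one tends to zero.*

No estimator can have error $O_p(N^{-1/2})$ both at the truth and along this sequence. In particular, there is no regular $\sqrt N$-consistent estimator.

**Remark 1 (Rate and identification).** The threshold concerns the rate. When $x_1=x_2$, the histories $(h,k,h,h)$ and $(h,h,k,h)$ for dates $0$ to $3$ have probability ratio $\exp\{(x_0-x_1)'\beta_{hk}\}$. So matching identifies $\theta_0$ from $T=3$ on. By Theorem 4, no method recovers the parametric rate before $T^*(K)$.

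**Remark 2 (Time effects).** Theorems 1 and 2 and Proposition 1 use only the numbers $w_{tkj}$. They therefore hold with time effects or any other index known up to $\theta$. Assumption 2 excludes time dummies, and we do not claim Theorem 3 for them.

### 4.5 Connections to other works

Reweighting a later transition to cancel an earlier denominator, as in Lemma 1, also underlies the transition functions of Dano (2023) and the permutations of Dano, Honoré and Weidner (2026). In those models it is enough to produce moment restrictions. Here it removes only the factor belonging to state $k$, and the designs of Step 2) are needed for state $h$. Lemma 2 applies a partial fraction identity of Dano (2023) along a spell. Determinant moment functions appear in Davezies, D'Haultfœuille and Mugnier (2023) for static models with generalized logistic errors.

The lower bound in Theorem 1 uses restriction to intersections of polar hyperplanes, a standard tool for hyperplane arrangements (Brion and Vergne, 1999). The step from Theorem 1 to Theorem 4 adapts the convexity argument of Chamberlain (2010).

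## 5 Models with duration dependence

### 5.1 Moment restrictions with $p$ lags

Let $K=2$ and let $\Lambda$ be the logistic distribution function. When $Y_t=k$, suppose that

$$P(Y_{t+1}\ne k\mid Y_{1-p},\dots,Y_t,X,A)=\Lambda\Big(A_k+X_t'\beta_k+\sum_{r=1}^{p-1}\gamma_{kr}\mathbb 1\{Y_{t-r}\ne k\}\Big).\tag{3}$$

This is a $p$-lag logit model in which both the intercept and the first lag coefficient are individual-specific. The initial condition is $Y^0=(Y_{1-p},\dots,Y_0)$, and $\theta$ collects the $\beta_k$ and $\gamma_{kr}$. For $p=2$ it is Chamberlain's model with regressors.

In this section $u_k=\exp(A_k)$ is a scalar, and we write (3) as $u_kv_t/(1+u_kv_t)$. We say that the multipliers are *distinct* if, for each $k$, the values of $v_t$ differ across all pairs of a date and a configuration of lags. This holds for almost every $x$ if each $\beta_k\ne0$ and, for each $k$, the subset sums of $\gamma_{k1},\dots,\gamma_{k,p-1}$ are distinct.

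Let $Y_0=k$ and $h=1-k$, and consider histories that first enter $h$ at date 1 or 2. Let $\phi$ be the spell statistic of that spell, with target date $p+1$. If that spell ends by date $p+1$, let $\chi$ be the spell statistic of the following spell in $k$, with target date $2p+1$. Otherwise $\phi=0$, and we set $\chi=0$. With $\bar v=\exp(X_{2p+1}'\beta_k)$, define

$$\psi_\theta^k=\begin{cases}\phi\,\dfrac{\bar v}{v_0}(1-\chi)&\text{if }(Y_0,Y_1)=(k,h),\\[2mm] -\phi\Big\{\dfrac{\bar v}{v_1}(1-\chi)+\chi\Big\}&\text{if }(Y_0,Y_1,Y_2)=(k,k,h),\\[2mm] 0&\text{otherwise.}\end{cases}\tag{4}$$

**Theorem 5.** *In model (3), fix any initial condition with $Y_0=k$. If $T\ge2p+2$, then $\psi^k_\theta$ is a nonzero valid moment function. If $T\le2p+1$ and the multipliers are distinct, no nonzero valid moment function exists.*

### 5.2 Estimation of Chamberlain's model

**Theorem 6.** *Consider model (3) with $p=2$ and $T=6$, and let $\theta_0$ be interior to a compact parameter set. Suppose that the initial conditions $(0,1)$ and $(1,0)$ have positive probability. Given each of them, suppose that $X$ has a density bounded away from zero on $B^6$, and that the law of $A$ given $X=x$ is weakly continuous in $x\in B^6$. Then there is a $\sqrt N$-consistent and asymptotically normal estimator of $\theta_0$ based on (4).*

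Appendix F defines the estimator. Six transitions cannot be improved when all $\beta_k$ and $\gamma_{k1}$ are nonzero. In that case Theorem 5 can replace Theorem 1 in the proof of Theorem 4, which gives the same impossibility for $T\le5$ under the same density and moment conditions.

## 6 Conclusion

Common state dependence is not needed for $\sqrt N$ estimation of dynamic logit models. Giving each individual her own transition matrix costs one extra wave with two states and $K+1$ extra waves with five or more, and these costs cannot be reduced. Three questions remain: the number of moment restrictions for $K\ge3$, global identification with unrestricted time effects, and the best attainable rate below the threshold.

# Appendix

## A Proofs of Lemma 1 and Proposition 1

Changing $\bar y$ to $\bar y^s$ affects only the transitions into and out of date $s$. It multiplies the probability of the outcomes up to $T-1$ by $\omega_s\rho_s\ell_{sh}/\ell_{sk}$. Given $Y_{T-1}=k$, the ratio $w_{s,k,Y_T}/w_{T-1,k,Y_T}$ has mean

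$$\sum_j\frac{w_{T-1,k,j}u_{kj}}{\ell_{T-1,k}}\,\frac{w_{skj}}{w_{T-1,k,j}}=\frac{\ell_{sk}}{\ell_{T-1,k}}.$$

Since $G$ is the probability of $\bar y$ divided by $\ell_{T-1,k}$, Lemma 1 follows.

For Proposition 1, let $W$ be the matrix formed by the last $K$ columns of the determinant, and let $\rho$ be the common value of $\rho_s$. The first column has conditional mean $G\rho\,Wu_h$. For the last row of Design II this uses $\iota_hu_h=u_{hh}=1$. A determinant is linear in its first column, so its conditional mean is zero. In general position every cofactor of the first column is nonzero. The statistics in that column have disjoint supports, so $\psi^{hk}_\theta\ne0$. ∎

## B Proof of Theorem 1

If $T\ge T^*(K)$, apply Proposition 1 to the first $T^*(K)$ transitions, choosing $(h,k)$ so that $\bar y_0=y_0$.

Now let $T<T^*(K)$ and let $\psi$ be valid. Each $P_y$ is homogeneous of degree zero in each $u_k$. So we may drop the normalization $u_{kk}=1$ and read (2) as an identity of rational functions on $(\mathbb R^K)^K$. For $T=1$ it gives $\psi=0$ at once. For $T\ge2$ we show that $\psi$ does not depend on $y_T$. Then $\psi$ is valid for $T-1$ transitions, and induction gives $\psi=0$.

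Put $n=T-2$. The inequality $T<T^*(K)$ means that one of the following holds:

$$n\le K-1;\qquad n=K\text{ and }K\ge3;\qquad n=K+1\text{ and }K\ge5.\tag{B.1}$$

Fix a state $k$ and let $H=\{u_k:\ell_{n+1,k}(u_k)=0\}$. In this proof $y$ denotes $(y_1,\dots,y_n)$, with $y_0$ given and $y_{n+1}=k$. Counts of states in $y$ refer to dates $1,\dots,n$. Define

$$m_y=\prod_{t=0}^nu_{y_ty_{t+1}},\qquad L_y(u_k)=\Big(\prod_{t=0}^nw_{t\,y_t\,y_{t+1}}\Big)\sum_j\psi(y,k,j)\,w_{n+1,k,j}\,u_{kj}.$$

Multiply (2) by $\ell_{0y_0}\ell_{n+1,k}$ and restrict to $u_k\in H$. Histories that are not in state $k$ at date $n+1$ drop out, leaving

$$\sum_{y\in\mathcal Y^n}\frac{m_yL_y}{\prod_{t=1}^n\ell_{ty_t}}=0\qquad(u_k\in H).\tag{B.2}$$

It suffices to prove that every $L_y$ vanishes on $H$. Indeed, $L_y$ is then proportional to $\ell_{n+1,k}$, so $\psi(y,k,j)$ does not depend on $j$.

**Extraction.** A *pattern* $\sigma$ is a set of pairs $(t,j)$ with distinct dates $t\in\{1,\dots,n\}$. We identify $y$ with the pattern $\{(t,y_t)\}$. A pattern is *admissible* if it contains state $k$ at most $K-2$ times and each other state at most $K-1$ times. For such a pattern let

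$$F_\sigma=\{u:\;u_k\in H,\;\;\ell_{tj}(u_j)=0\text{ for all }(t,j)\in\sigma\}.$$

This is a product of linear spaces, each cut out by at most $K-1$ equations. By general position, no coordinate vanishes identically on $F_\sigma$. Nor does any $\ell_{tj}$ with $t\le n$ and $(t,j)\notin\sigma$.

To *extract at* $\sigma$ is to multiply an identity by $\prod_{(t,j)\in\sigma}\ell_{tj}$ and restrict it to $F_\sigma$. This removes every term whose denominator does not contain all the factors in $\sigma$.

**Splitting.** Call $y$ *reducible* if, on $H$,

$$L_y=\sum_{1\le s\le n:\;y_s=k}c_{y,s}\,\ell_{sk}$$

for some constants $c_{y,s}$. An empty sum is zero. The term of a reducible $y$ in (B.2) splits into *pieces* $c_{y,s}m_y/\prod_{t\ne s}\ell_{ty_t}$. The pattern in the denominator of a piece determines $(y,s)$, because $s$ is the missing date and $y_s=k$.

Call $y$ *heavy* if it contains some state $h\ne k$ at least $K$ times. Write $y^s$ for $y$ with entry $s$ changed to $k$.

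**Step 1: every $y$ that is not heavy is reducible.** If $y$ contains $k$ at least $K-1$ times, the corresponding forms $\ell_{sk}$ span all linear forms on $H$. Otherwise $y$ is admissible, and extraction at $y$ keeps only its own term. Hence $L_y$ vanishes on

$$V_y=\{u_k\in H:\;\ell_{sk}(u_k)=0\text{ for all }s\in\{1,\dots,n\}\text{ with }y_s=k\},$$

which is equivalent to reducibility. We split all these terms into pieces.

**Step 2: if $y$ contains a state $h\ne k$ exactly $K$ times, it is reducible.** By (B.1), either $n=K\ge3$ and $y$ is constant, or $n=K+1$, $K\ge5$ and $y$ has one entry other than $h$. In both cases $\dim V_y\ge2$, and $y$ has a maximal run of at least three consecutive entries equal to $h$. Let $s$ be the last date of this run, and put $j=y_{s+1}\ne h$.

For $r\in\{s-1,s\}$, the pattern $\sigma=y\setminus\{(r,h)\}$ is admissible. Any other history containing $\sigma$ has $K-1$ entries equal to $h$ and at most two other entries, so it is not heavy. Extraction at $\sigma$ therefore keeps only the term of $y$ and the piece $(y^r,r)$:

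$$\frac{L_y}{\ell_{rh}}+c_{y^r,r}\,\frac{m_{y^r}}{m_y}=0\quad\text{on }F_\sigma.$$

The two ratios of monomials are

$$\frac{m_{y^{s-1}}}{m_y}=\frac{u_{hk}}{u_{hh}^2}\,u_{kh},\qquad\frac{m_{y^s}}{m_y}=\frac{u_{hk}}{u_{hh}u_{hj}}\,u_{kj}.$$

In $F_\sigma$, the vector $u_h$ lies on a line and $u_k$ ranges over $V_y$. Fixing $u_h\ne0$ on that line shows that $L_y$ is a multiple of $u_{kh}$ on $V_y$ (take $r=s-1$), and also a multiple of $u_{kj}$ (take $r=s$). These two coordinates are linearly independent on $V_y$, by general position and $\dim V_y\ge2$. So $L_y=0$ on $V_y$, and $y$ is reducible. We split these terms too.

**Step 3: pieces with admissible patterns vanish.** The only unsplit terms are those of $(h,\dots,h)$ with $h\ne k$, when $n=K+1$. Their denominators contain no admissible pattern of size $n-1$. Extraction at such a pattern therefore keeps at most one piece, whose coefficient must be zero. It follows that $L_y=0$ on $H$, except possibly in two cases:

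- (a) $y$ contains $k$ at least $K$ times;
- (b) $n=K+1$, and for some $h\ne k$ the history $y$ is $(h,\dots,h)$, or is obtained from it by changing one entry to $k$.

A history of type (a) has at most one entry other than $k$.

**Step 4: type (b).** Here $K\ge5$. Fix $h$, let $y=(h,\dots,h)$ and write $c_s=c_{y^s,s}$. Extraction at a pattern containing $h$ at least twice removes type (a), and removes type (b) for every other $h$. Extracting at $\{(1,h),(n,h)\}$ and clearing the common factor gives

$$u_{hh}^2L_y+u_{hk}u_{kh}\sum_{s=2}^{n-1}c_s\ell_{sh}=0$$

whenever $u_k\in H$ and $\ell_{1h}=\ell_{nh}=0$. By general position we can also impose $u_{hk}=0$ while keeping $u_{hh}\ne0$. Hence $L_y=0$ on $H$.

Next, for $s<n$, extract at the pattern with state $h$ at all dates except $s$ and $n$. It has $K-1$ elements, so it is admissible. We get

$$c_s\,\frac{m_{y^s}}{\ell_{nh}}+c_n\,\frac{m_{y^n}}{\ell_{sh}}=0.$$

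For $2\le s\le n-1$ we have $m_{y^s}/m_{y^n}=u_{hk}u_{kh}/(u_{hh}u_{kk})$. Since $u_{kh}$ and $u_{kk}$ are linearly independent on $H$, it follows that $c_s=c_n=0$. The case $s=1$ then gives $c_1=0$.

**Step 5: type (a).** Only these terms remain in (B.2), and we write them in their original form. If such a $y$ has an entry $y_r=j\ne k$, extraction at $\{(r,j)\}$ keeps only its term and places no further restriction on $u_k$. So $L_y=0$ on $H$. The only term left is that of $(k,\dots,k)$, which must then vanish as well. ∎

## C Proofs of Lemma 2 and Theorem 2

For Lemma 2, put $q_t=uv_t/(1+uv_t)$. Direct calculation gives

$$q_\tau=q_t+\Big(1-\frac{v_t}{v_\tau}\Big)(1-q_t)\,q_\tau.$$

The lemma is immediate for $t_0=\tau$. For $t_0<\tau$, the spell ends at $t_0$ with probability $q_{t_0}$, and then $\phi_\tau=1$. Otherwise $\phi_\tau$ is $1-v_{t_0}/v_\tau$ times the statistic started at $t_0+1$. The displayed identity completes a backward induction on $t_0$. ∎

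For Theorem 2, use $e_t$ and $f_t$ from Example 1. General position says that the $e_t$ are distinct and that the $f_t$ are distinct. We have

$$(e_s-e_r)\,\pi_r^{1|0}\pi_s^{1|0}=e_s\pi_r^{1|0}-e_r\pi_s^{1|0},\tag{C.1}$$

and the same identity holds for $\pi^{0|1}$ with $f$ in place of $e$.

*The listed functions span every $P_y$.* Factor $P_y$ into the transitions out of state 0 and those out of state 1. By (C.1), the first factor is a linear combination of $1$ and the $\pi_s^{1|0}$ with $y_s=0$. The second is a linear combination of $1$ and the $\pi_t^{0|1}$ with $y_t=1$. If $y_t=1$ for some $t\le T-1$, the history leaves state 0. The first factor then vanishes at $u_{01}=0$, so it has no constant term. Multiplying out proves the claim.

*Each listed function is a conditional mean.* The statistic $\phi_s$ of the initial spell has mean $\pi_s^{1|0}$. For $s<t$, multiply it by the statistic $\phi_t$ of the next spell. The product has mean $\pi_s^{1|0}\pi_t^{0|1}$ by iterated expectations. For $1\le t<s$, the product of $\phi_0$, $\phi_t$ and $\phi_s$ over the first three spells has mean $\pi_0^{1|0}\pi_t^{0|1}\pi_s^{1|0}$. Then (C.1) with $r=0$ delivers $\pi_s^{1|0}\pi_t^{0|1}$.

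*Independence.* The functions $1,\pi_0^{1|0},\dots,\pi_{T-1}^{1|0}$ of $u_{01}$ are linearly independent because their poles are distinct. The same holds for their counterparts in $u_{10}$, so all products are linearly independent.

The basis has $1+T+(T-1)^2=T^2-T+2$ elements, and the rank–nullity theorem gives the count. ∎

## D Proof of Theorem 3

We may take $T=T^*(K)$. Write $\theta=\theta_0+\lambda\eta$, with $\eta\in\mathbb L$, $\|\eta\|=1$ and $\lambda\ge0$. Probabilities and the forms $\ell$ are evaluated at $\theta_0$. The calculation in Appendix A gives

$$E[Z_s(\theta)\mid Y_0=\bar y_0,X=x,A]=G\rho\,\ell_{sh}\,\frac{\omega_s(\theta_0)}{\omega_s(\theta)}\sum_j\pi_s^{j|k}\exp\{\lambda(x_s-x_{T-1})'\eta_{kj}\}.\tag{D.1}$$

Let $\tilde u=(\tilde u_h,\tilde u_k)$ be the rows $u_h$ and $u_k$ rescaled to sum to one. Let $\tilde G=G\rho\sum_ju_{hj}>0$. It is bounded for $x\in B^T$, because $G\rho\,\ell_{sh}$ is the mean of a bounded statistic. Expanding the determinant along its first column gives

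$$E[\psi^{hk}_\theta\mid Y_0=\bar y_0,X=x,A]=\tilde G\,R^{hk}(x,\theta_0,\theta,\tilde u).$$

By (D.1), $R^{hk}$ and its derivatives in $\theta$ extend continuously to $\tilde u$ in the product of two *closed* simplices. It vanishes at $\theta=\theta_0$. Hence

$$R^{hk}=\lambda\,Q^{hk}(x,\theta_0,\eta,\lambda,\tilde u),$$

where $Q^{hk}$ is jointly continuous, including at $\lambda=0$.

**A point where the sign does not depend on the fixed effects.** Fix $(\theta_0,\eta,\lambda)$ with $\theta_0,\theta\in\Theta$. Let $s=1$ in Design I and $s=T-3$ in Design II. In both cases $s,s+1\in S$, while $s-1\notin S$ and $T-1\notin S$.

Consider $x$ with $x_s=x_{s+1}=x_{T-1}$. Rows $s$ and $s+1$ of the determinant agree outside the first column, so $\psi^{hk}_\theta=\Delta\cdot(Z_s-Z_{s+1})$. Up to sign, $\Delta$ is a minor of $(w_{thj})$ at $\theta$, taken on the dates in $S\setminus\{s+1\}$. The sum in (D.1) equals one for both $s$ and $s+1$, and $\ell_{sh}=\ell_{s+1,h}$. Also,

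$$\frac{\omega_s}{\omega_{s+1}}=\begin{cases}\exp\{(x_{s-1}-x_s)'\beta_{hk}\}&\text{in Design I,}\\ \exp\{(x_s-x_{s-1})'\beta_{kh}\}&\text{in Design II.}\end{cases}$$

Therefore

$$Q^{hk}=\Delta\;\ell_{sh}(\tilde u_h)\;\frac{\omega_{s+1}(\theta_0)}{\omega_{s+1}(\theta)}\;\frac{\exp(\lambda\xi)-1}{\lambda},$$

where $\xi=(x_s-x_{s-1})'\eta_{hk}$ in Design I and $\xi=(x_{s-1}-x_s)'\eta_{kh}$ in Design II. The last fraction is read as $\xi$ when $\lambda=0$.

Choose $(h,k)$ so that the relevant block of $\eta$ is nonzero. By Assumption 1 we can choose the regressors at the dates in $S\setminus\{s+1\}$ so that $\Delta\ne0$. We then choose $x_{s-1}$ so that $\xi\ne0$. This gives an interior point $x^*$ of $B^T$ at which $Q^{hk}$ has the same strict sign for all $\tilde u$.

**A grid that works everywhere.** The range of $\tilde u$ is compact. So this sign persists for all $x$ in a ball around $x^*$, all triples in a neighborhood of $(\theta_0,\eta,\lambda)$, and all $\tilde u$. The set of triples with $\theta_0,\theta_0+\lambda\eta\in\Theta$ is compact, so finitely many such neighborhoods cover it. Take $M_0$ so large that, for $M\ge M_0$, each of the corresponding balls contains a cube of the grid.

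For every triple there are then $(h,k)$ and a cube $C$ such that

$$E[\psi^{hk}_\theta\mathbb 1\{X\in C\}]=\lambda\,E\big[\mathbb 1\{Y_0=\bar y_0,\,X\in C\}\,\tilde G\,Q^{hk}\big],$$

and the expectation on the right is nonzero by Assumption 2. For $\lambda>0$ this shows $E[g_\theta]\ne0$. For $\lambda=0$ it shows $J\eta\ne0$.

**Asymptotics.** We use Theorems 2.6 and 3.4 of Newey and McFadden (1994) with the identity weight matrix. They give consistency and the stated normal limit for independent and identically distributed data when $\Theta$ is compact, $\theta_0$ is interior and is the unique root, $J$ has full column rank, and $g_\theta$ is continuously differentiable and bounded together with its derivative. All these conditions hold. ∎

## E Proof of Theorem 4

Let $z=(y_0,x)$. Let $\mathbf P_\theta(z,a)\in\mathbb R^{K^T}$ be the vector of history probabilities given $A=a$, and let $\mathbf p(z)$ be the true vector given $z$ alone. For almost every $z$, the regressors are in general position at $\theta_0$ and $A$ has a conditional density. Fix such a $z$.

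We claim that $\mathbf p(z)$ is interior to the convex cone generated by the vectors $\mathbf P_{\theta_0}(z,a)$ with $a$ rational. If not, separation and continuity give a $\psi\ne0$ with $\psi'\mathbf P_{\theta_0}(z,a)\ge0$ for all $a$ and $\psi'\mathbf p(z)\le0$. The analytic function $a\mapsto\psi'\mathbf P_{\theta_0}(z,a)$ then vanishes on a set of positive Lebesgue measure, hence everywhere. This contradicts Theorem 1.

Choose a full-dimensional simplex inside the cone with $\mathbf p(z)$ in its interior. Each vertex is a finite nonnegative combination of the generators. Holding the coefficients fixed, the vertices move continuously with $\theta$. So for all $\theta$ close enough to $\theta_0$, the point $z$ belongs to

$$\mathcal Z_\theta=\{z:\mathbf p(z)\text{ is a finite nonnegative combination of }\mathbf P_\theta(z,a),\ a\text{ rational}\}.$$

For $z\in\mathcal Z_\theta$, the coefficients sum to one and define a distribution of $A$. This distribution can be chosen measurably. By Carathéodory's theorem the vectors may be taken linearly independent, so enumerate the finite sets of rational points and use the first that works in this way. Its coefficients are unique.

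Give $A$ this distribution on $\mathcal Z_\theta$ and its true distribution elsewhere. With parameter $\theta$, the resulting outcome distribution equals the true one on $\mathcal Z_\theta$.

Outside $\mathcal Z_\theta$, the log probability of each history changes by at most $2\|\theta-\theta_0\|\sum_t\|x_t\|$. This bound is uniform in $a$, so it survives mixing. The squared Hellinger distance for one individual is therefore at most a constant times

$$\|\theta-\theta_0\|^2\,E\big[\|X\|^2\,\mathbb 1\{(Y_0,X)\notin\mathcal Z_\theta\}\big]=o(\|\theta-\theta_0\|^2),$$

by dominated convergence. If $c_N\to\infty$ slowly enough, $N$ times this quantity tends to zero at $\theta=\theta_N$. The Hellinger distance between the sample distributions then tends to zero, and so does the total variation distance. ∎

## F Proofs of Theorems 5 and 6

### F.1 Proof of Theorem 5

*Existence.* A spell in $h$ that starts by date 2 and is in progress at date $p+1$ has lasted at least $p$ dates. The same is true at date $2p+1$ of a spell in $k$ that starts by date $p+2$. The lag terms in (3) therefore vanish at both target dates. By Lemma 2, whatever the starting dates, $\phi$ and $\chi$ have conditional means

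$$\bar\pi_h=\Lambda(A_h+X_{p+1}'\beta_h),\qquad\bar\pi_k=\frac{u_k\bar v}{1+u_k\bar v}.$$

Let $q_0$ and $q_1$ be the exit probabilities of the initial spell at dates 0 and 1. For $t=0,1$,

$$q_t\,\frac{\bar v}{v_t}\,(1-\bar\pi_k)=(1-q_t)\,\bar\pi_k.$$

The first line of (4) thus contributes $(1-q_0)\bar\pi_h\bar\pi_k$ to the conditional mean. The second contributes

$$-(1-q_0)\bar\pi_h\{(1-q_1)\bar\pi_k+q_1\bar\pi_k\}=-(1-q_0)\bar\pi_h\bar\pi_k.$$

So $\psi_\theta^k$ is valid. It equals $\bar v/v_0\ne0$ on the history $(k,h,k,\dots,k)$.

*Non-existence.* As in Appendix B, it suffices to show that a valid $\psi$ does not depend on $y_T$. Fix $(y_{T-p},\dots,y_{T-1})$. In this paragraph let $k=y_{T-1}$ and $h=1-k$, and let $v$ be the resulting multiplier at date $T-1$. Multiply (2) by $1+u_kv$ and set $u_k=-1/v$. Since the multipliers are distinct, only histories with this ending remain. They are indexed by $y=(y_1,\dots,y_n)$, where $n=\max\{T-p-1,0\}\le p$. We obtain

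$$\sum_yc_y\,\frac{u_h^{\nu_y}}{\prod_{0\le t\le T-2:\;y_t=h}(1+u_hv_t)}=0.$$

Here $\nu_y$ counts the exits from $h$. The constant $c_y$ is a nonzero multiple of the difference between the two values of $\psi$ at $y_T=k$ and $y_T=h$.

Suppose some $c_y\ne0$. A single nonzero term cannot vanish, so some $y$ with $c_y\ne0$ contains $h$. Among these, choose one whose last $h$ occurs at the latest date $t\le n$. Its term has a pole at $u_h=-1/v_t$. Since $t\le p$ and the multipliers are distinct, any $y'$ sharing this pole agrees with $y$ on dates $1,\dots,t$. If also $c_{y'}\ne0$, then $y'$ has no later $h$, so $y'=y$. The pole cannot cancel, which is a contradiction. ∎

### F.2 Proof of Theorem 6

Write $\gamma_k=\gamma_{k1}$ and $h=1-k$, and condition on $Y^0=(h,k)$. By weak continuity, the history probabilities given $X=x$ are continuous and positive on $B^6$.

*A consistent first step.* We use matching in the manner of Honoré and Kyriazidou (2000) and D'Addio and Honoré (2010). Compare $(Y_1,\dots,Y_4)=(h,k,k,k)$ with $(k,h,k,k)$. With $w_t=\exp(x_t'\beta_k)$ and $c=\exp(\gamma_k)$, their probability ratio given $A$ is

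$$\frac{c\,w_0}{w_1}\cdot\frac{1+u_kw_1}{1+u_kw_3}\cdot\frac{1+u_kc\,w_3}{1+u_kc\,w_2}\cdot\frac{\Lambda(A_h+\gamma_h+x_1'\beta_h)}{\Lambda(A_h+\gamma_h+x_2'\beta_h)}.$$

Its logarithm is $\gamma_k+(x_0-x_1)'\beta_k+O(\|x_1-x_2\|+\|x_2-x_3\|)$, uniformly in $A$.

Choose $d+1$ interior points of $B^6$ with $x_1=x_2=x_3$ and affinely independent values of $x_0-x_1$. For each point, count the two histories among individuals with $X$ within distance $1/\log N$ of it. The expected counts diverge, so the log ratio of the counts converges in probability to $\gamma_k+(x_0-x_1)'\beta_k$. Solving these linear equations for $k=0,1$ gives a consistent estimator $\tilde\theta$.

*The Jacobian.* Let $x_1=\dots=x_5$. Then $\phi$ equals $1$ if its spell lasts one date, $1-\exp(\gamma_h)$ if it lasts two, and $0$ otherwise. The same holds for $\chi$ with $\gamma_k$. Their conditional means $\mu_\phi(\theta)$ and $\mu_\chi(\theta)$ do not depend on the starting dates, and $\bar v=v_1$ in the second line of (4). Hence

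$$E[\psi^k_\theta\mid Y^0,X=x,A]=\mu_\phi(\theta)\Big[q_0\exp\{(x_1-x_0)'\beta_k-\gamma_k\}\,(1-\mu_\chi(\theta))-(1-q_0)q_1\Big].$$

At $\theta_0$ the bracket vanishes and $\mu_\phi=\bar\pi_h$. Let $q^*=\Lambda(A_k+\gamma_k+x_1'\beta_k)$, evaluated at $\theta_0$. There,

$$\frac{\partial(1-\mu_\chi)}{\partial\gamma_k}=\exp(\gamma_k)(1-q^*)\bar\pi_k=q^*(1-\bar\pi_k).$$

So the derivative of the conditional mean at $\theta_0$, in a direction $\eta$, is

$$(1-q_0)\,\bar\pi_h\bar\pi_k\,\big[(x_1-x_0)'\eta_{\beta_k}-(1-q^*)\,\eta_{\gamma_k}\big].$$

Let $\eta\ne0$, and choose $k$ with $(\eta_{\beta_k},\eta_{\gamma_k})\ne0$. If $\eta_{\gamma_k}\ne0$, take $x_0=x_1$. Otherwise take $x_0$ with $(x_1-x_0)'\eta_{\beta_k}\ne0$. In both cases the derivative has one strict sign for all $A$, and $x$ can be taken interior to $B^6$. By continuity, the derivative of $E[\psi_\theta^k\mid Y^0,X=x]$ has that sign on an open subset of $B^6$.

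*The estimator.* We use a rich family of indicator instruments, in the spirit of Domínguez and Lobato (2004). Enumerate the dyadic subcubes $C_1,C_2,\dots$ of $B^6$, and define the square-summable sequence

$$g_\theta=\big(2^{-l}\,\mathbb 1\{X\in C_l,\;Y^0=(1-k,k)\}\,\psi^k_\theta\big)_{l\ge1,\;k=0,1}.$$

It is bounded in norm together with its first two derivatives in $\theta$. By the previous paragraph, the Jacobian $J$ of $E[g_\theta]$ at $\theta_0$ is injective. Let $\hat\theta$ minimize

$$\|\bar g(\theta)\|^2+N^{-3/4}\|\theta-\tilde\theta\|^2.$$

Since $\|\bar g(\theta_0)\|^2=O_p(1/N)$, comparing the criterion at $\hat\theta$ and at $\theta_0$ gives

$$\|\hat\theta-\tilde\theta\|^2\le O_p(N^{-1/4})+\|\theta_0-\tilde\theta\|^2=o_p(1).$$

So $\hat\theta$ is consistent. The penalty contributes $o_p(N^{-3/4})$ to the first-order condition, and a Taylor expansion yields

$$\sqrt N(\hat\theta-\theta_0)=-(J'J)^{-1}\sqrt N\,J'\bar g(\theta_0)+o_p(1).$$

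The vector $J'g_{\theta_0}$ is finite-dimensional and bounded, with mean zero. The central limit theorem completes the proof. ∎
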